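\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{{\rm Li}}
\begin{document}
\title{Radiative Effects in Hadron Electroproduction\\
beyond the Lowest Order and the Leading Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leptonic QED correction to the fully differential cross section of
semi-inclusive electroproduction is obtained with next-to-leading
logarithmic accuracy in all orders of $\alpha$. Electron-positron pairs
and the beam helicity are included, and the hadronic tensor is arbitrary.
The term of order $\alpha^2\ln(Q^2/m^2)$ is given explicitly. At leading
power in $p_t/Q$ the second order is found completely and in closed form.
There the correction is a model-independent factor in Fourier space, and
it can be removed from data without iterations.
\end{abstract}

\section{Introduction}

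Semi-inclusive electroproduction is the main source of information on
the transverse motion of quarks in the nucleon. Radiation from the lepton
changes the direction of the virtual photon, so the radiative correction
(RC) distorts the very distributions in $p_t$ and $\phi_h$ that carry
this information. Up to powers of the electron mass $m$,
\begin{equation}
\sigma_{obs}=\sum_{n\ge0}\alpha^n\sum_{j=0}^{n}C_{nj}\,l_m^{\,j},
\qquad l_m=\ln\frac{Q^2}{m^2}.
\end{equation}

Akushevich, Shumeiko and Soroko \cite{ASS} calculated $C_{11}$ and
$C_{10}$ for the five-fold unpolarized cross section. The exclusive tail
was added in ref.~\cite{AIO}, and polarization and the exact lepton mass
in ref.~\cite{AI}. The leading logarithms $C_{nn}$ were summed with
electron structure functions \cite{AIS} and in the factorized approach
\cite{LMQS}. The two methods were recently compared and combined
\cite{Hyb}. Dressing the first order with leading logarithms \cite{KMF}
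reproduces a part of $C_{n,n-1}$. The rest requires two-loop evolution
and two further channels, in which a photon enters or leaves the hard
scattering. To our knowledge neither the complete $C_{21}$ nor $C_{20}$
has been given for this process.

This paper contains two results.
\begin{enumerate}
\item All coefficients $C_{n,n-1}$, for any $p_t$, any target
polarization and a longitudinally polarized beam, eq.~(\ref{nll}).
The coefficient $C_{21}$ is written out in eq.~(\ref{F21}).
\item The complete second order, including $C_{20}$, at leading power
in $p_t/Q$, eqs.~(\ref{main2})--(\ref{dpair}). For photon radiation the
dependence on $p_t$ and $\phi_h$ is obtained in all orders of $\alpha$.
\end{enumerate}
The first result uses the renormalization group method, applied earlier
to $e^+e^-$ annihilation \cite{BBN}, muon decay \cite{AM} and inclusive
scattering in mixed variables \cite{BK}. The second builds on the Fourier
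treatment of azimuthal correlations due to soft radiation
\cite{CGS,HXYZ} and on the dispersive treatment of pairs \cite{KKKS}.
The transverse momentum of the leptonic radiation was studied at one
loop in ref.~\cite{LMQS}.

As in refs.~\cite{ASS,AI}, a single photon connects the lepton side to
the hadrons. The lepton side is treated in QED of electrons and photons.
Heavier particles are kept in the vacuum polarization of the exchanged
photon. The electron is detected without its accompanying photons.

Sections~\ref{kin} and \ref{born} fix the notation. The results are
stated and derived in Section~\ref{rad}. Section~\ref{ana} contains checks
and consequences. The kernels are collected in the Appendix.

\section{The kinematics}\label{kin}

We consider the production of a meson $h$ by an electron of helicity
$\lambda=\pm1$,
\begin{equation}
e(k_1)+N(p)\to e(k_2)+h(p_h)+X .
\end{equation}
Let $q=k_1-k_2$, $Q^2=-q^2$, $S=2k_1p$, $S_x=2qp$ and
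$\lambda_Q=S_x^2+4M^2Q^2$. The variables are $x=Q^2/S_x$, $y=S_x/S$,
$z=p_hp/qp$, and the component $\vec p_t$ of $\vec p_h$ transverse to
$\vec q$ in the target frame. Its azimuth from the lepton plane is
$\phi_h$. The two leptons have the same transverse component $\vec k_t$,
and $k_t^2=Q^2(1-y)/y^2$ up to terms of order $M^2$.

Let $K$ be the total momentum of the unobserved photons and leptons.
The target absorbs $\tilde q=q-K$, with $\tilde Q^2=-\tilde q^2$.
For any number of radiated particles,
\begin{equation}\label{bound}
\tilde Q^2\ge \frac{2zS_x}{S_x+\sqrt{\lambda_Q}}\,Q^2 .
\end{equation}
Indeed, in the target frame
$K_0\ge|\vec K|\ge|\vec q\,|-|\vec{\tilde q}\,|$, which gives
$|\vec{\tilde q}\,|-\tilde q_0\ge|\vec q\,|-q_0=Q^2/(|\vec q\,|+q_0)$.
The unobserved hadrons include a baryon, so $\tilde q_0\ge zq_0$ and
$|\vec{\tilde q}\,|+\tilde q_0\ge2zq_0$. The product of the two bounds is
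(\ref{bound}). Thus the exchanged photon is never quasi-real.

For a single radiated particle and $m=0$ we write
$k=uk_1+vk_2+k_\perp$, where $k_\perp$ is orthogonal to $k_{1,2}$ and has
azimuth $\phi$. Then $u,v\ge0$ and
\begin{equation}\label{sud}
\begin{gathered}
2kk_1=vQ^2,\qquad 2kk_2=uQ^2,\qquad -k_\perp^2=uvQ^2,\\
\tilde Q^2=(1+v-u)Q^2,\qquad d^3k/k_0=\tfrac12Q^2\,du\,dv\,d\phi .
\end{gathered}
\end{equation}

\section{The hadronic tensor and the Born approximation}\label{born}

The hadronic tensor $W_{\mu\nu}(\tilde q)$ is conserved and vanishes
outside the physical region. Its other arguments, $p$, $p_h$ and the
target spin, are held fixed throughout. It may contain all 18 structure
functions and the exclusive channel. Near thresholds and for the
exclusive channel, the formulae below hold after averaging over a bin
in $p_h$.

We remove the flux and the phase space of the detected particles by
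defining
\begin{equation}
F(k_1,k_2)\propto S\,k_{20}\,p_{h0}\,
\frac{d\sigma_{obs}}{d^3k_2\,d^3p_h}.
\end{equation}
The constant is chosen so that the Born value of $F$ is
\begin{equation}
B(k_1,k_2)=\frac{\alpha^2(Q^2)}{Q^4}W_{\mu\nu}(q)
\bigl[2k_1^\mu k_2^\nu+2k_2^\mu k_1^\nu-Q^2g^{\mu\nu}
+2i\lambda\varepsilon^{\mu\nu\rho\sigma}k_{2\rho}k_{1\sigma}\bigr].
\end{equation}
Then $\sigma_{obs}/\sigma_0=F/B$ in any set of variables. The factor
$\alpha^2(Q^2)$ contains the vacuum polarization. It is included in
$\sigma_0$ and is never expanded.

For a light-like vector $l$ and $h=\pm1$ define
\begin{equation}\label{G}
G_h(l)=\frac{\alpha^2(\tilde Q^2)}{\tilde Q^4}W_{\mu\nu}(\tilde q)
\Bigl[4l^\mu l^\nu-\frac{(2l\tilde q)^2}{\tilde Q^2}g^{\mu\nu}
+2ih\,\frac{2l\tilde q}{\tilde Q^2}\,
\varepsilon^{\mu\nu\rho\sigma}l_\rho\tilde q_\sigma\Bigr].
\end{equation}
This function is homogeneous of degree two in $l$. For $\tilde q=q$,
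current conservation gives $G_{-\lambda}(k_1)=G_\lambda(k_2)=B$.

\section{The radiative correction of higher orders}\label{rad}

We put $a=\alpha/2\pi$. A kernel $g$ acts on the initial or on the final
lepton as
\begin{equation}
\hat gF=\int_0^1\frac{d\xi}{\xi}\,g(\xi)F(\xi k_1,k_2),\qquad
\check gF=\int_0^1\frac{d\eta}{\eta^2}\,g(\eta)F(k_1,k_2/\eta).
\end{equation}
These operators commute, and their products correspond to Mellin
convolutions $\otimes$. All formulae hold separately for the part
independent of $\lambda$ and for the part linear in $\lambda$. In the
latter, every kernel acting on $k_1$ is replaced by its polarized version
from the Appendix.

\subsection{Next-to-leading logarithms}

All terms $\alpha^nl_m^n$ and $\alpha^nl_m^{n-1}$ of the cross section
are contained in
\begin{equation}\label{nll}
\begin{split}
F={}&(\hat f_e\check D_e+\hat f_{\bar e}\check D_{\bar e})(B+a_\mu H_{ee})\\
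&+a_\mu\hat f_\gamma(\check D_e+\check D_{\bar e})H_{\gamma e}
+a_\mu(\hat f_e+\hat f_{\bar e})\check D_\gamma H_{e\gamma}.
\end{split}
\end{equation}
The scale $\mu^2$ equals the measured $Q^2$ and is held fixed under the
convolutions. The hard functions are
\begin{equation}\label{H}
\begin{aligned}
H_{ee}&=\iint\frac{du\,dv}{u_+v_+}R_{ee}
+\bigl[l_\mu(\hat P+\check P)-8+\hat c_1+\check c_2\bigr]B,\\
H_{\gamma e}&=\iint\frac{du\,dv}{v_+}R_{\gamma e}
+\bigl[l_\mu\hat P_{e\gamma}+\hat c_3\bigr]B,\\
H_{e\gamma}&=\iint\frac{du\,dv}{u_+}R_{e\gamma}
+\bigl[l_\mu\check P_{\gamma e}+\check c_4\bigr]B,
\end{aligned}
\end{equation}
where $l_\mu=\ln(2k_1k_2/\mu^2)$ and
\begin{equation}\label{R}
\begin{aligned}
R_{ee}&=(1+v-u)\,\langle G_{-\lambda}(k_1)+G_\lambda(k_2)\rangle,\\
R_{\gamma e}&=(1+v-u)\,\langle G_{\lambda}(k_2)+G_\lambda(k)\rangle,\\
R_{e\gamma}&=(1+v-u)\,\langle G_{-\lambda}(k_1)+G_\lambda(k)\rangle .
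\end{aligned}
\end{equation}
Here $\tilde q=q-k$, the brackets denote the average over $\phi$, and
$\int du\,g(u)/u_+=\int_0^\infty du\,[g(u)-\theta(1-u)g(0)]/u$.
All integrals are finite, four-dimensional and independent of $m$.

The distribution $f_i$ of a particle $i=e,\bar e,\gamma$ in the beam, and
its fragmentation function $D_i$ into the detected electron, solve
\begin{equation}\label{evol}
\begin{gathered}
\frac{\partial f_i}{\partial\ln\mu^2}
=\sum_j(a_\mu P_{ij}+a_\mu^2P^S_{ij})\otimes f_j,\qquad
\frac{\partial D_i}{\partial\ln\mu^2}
=\sum_j(a_\mu P_{ji}+a_\mu^2P^T_{ji})\otimes D_j,\\
\frac{\partial a_\mu}{\partial\ln\mu^2}=\frac23a_\mu^2+a_\mu^3 .
\end{gathered}
\end{equation}
At $\mu=m$ one has $a_\mu=a$, $f_e=\delta(1-\xi)+ad_e$,
$D_e=\delta(1-\eta)+ad_e$ and $f_\gamma=ad_\gamma$. The other functions
vanish there. The two-loop kernels $P^{S,T}_{ij}$ are the space-like and
time-like $\overline{\rm MS}$ kernels \cite{CFP,pol} with $C_A=0$ and
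$C_F=T_R=n_f=1$.

Through the second order, with ${\cal P}=\hat P+\check P$,
\begin{align}
F={}&B+a(l_m{\cal P}B+F_{10})+a^2(l_m^2F_{22}+l_mF_{21})+O(a^2l_m^0),
\nonumber\\
F_{10}={}&H_{ee}+(\hat d_e+\check d_e)B,\label{F10}\\
F_{22}={}&\bigl[\tfrac12{\cal P}^2+\tfrac13{\cal P}
+\tfrac12\hat P_{e\gamma}\hat P_{\gamma e}
+\tfrac12\check P_{e\gamma}\check P_{\gamma e}\bigr]B,\label{F22}\\
F_{21}={}&{\cal P}F_{10}+\tfrac23H_{ee}
+\hat P_{\gamma e}H_{\gamma e}+\check P_{e\gamma}H_{e\gamma}
+\bigl[\hat P^S_{ee}+\check P^T_{ee}
+\hat P_{e\gamma}\hat d_\gamma\bigr]B .\label{F21}
\end{align}
Every kernel in these expressions is listed in the Appendix.

\paragraph{Factorization.}
The complete leptonic tensor describes one-particle inclusive scattering
of a photon of virtuality $\tilde Q^2$ on an electron. We use the mass
factorization theorem for this process \cite{fact,MN}. It states that for
$Q^2,\tilde Q^2\gg m^2$, and up to powers of $m$, the tensor as a
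distribution in $\tilde q$ is a convolution of $f_i$ and $D_j$ with
coefficient functions of massless QED. The functions $f_i$ and $D_j$ obey
(\ref{evol}), with kernels continued to higher orders, and contain no
mass logarithms at $\mu=m$.

By (\ref{bound}) the theorem applies on the whole support of $W$. We
contract with $\alpha^2(\tilde Q^2)W_{\mu\nu}/\tilde Q^4$ and integrate
over $\tilde q$. Through first order the coefficient functions are
nonzero only for $e\to e$, $\gamma\to e$, $e\to\gamma$ and the charge
conjugate channels, which are equal to them. This gives (\ref{nll}).
The omitted ingredients are the second-order coefficient functions and
initial values and the three-loop kernels. Each brings at least two more
powers of $a$ than of $l_m$, which proves the stated accuracy.

Two iterations of (\ref{evol}) give
\begin{equation}
\begin{split}
f_e={}&\delta(1-\xi)+a(l_mP+d_e)
+\tfrac12a^2l_m^2\bigl(P\otimes P+P_{e\gamma}\otimes P_{\gamma e}
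+\tfrac23P\bigr)\\
&+a^2l_m\bigl(P^S_{ee}+P\otimes d_e+P_{e\gamma}\otimes d_\gamma\bigr).
\end{split}
\end{equation}
The function $D_e$ is the same with $P^T_{ee}$ and without the $d_\gamma$
term. To the accuracy needed, $f_\gamma=al_mP_{\gamma e}$,
$D_\gamma=al_mP_{e\gamma}$ and $a_\mu=a+\frac23a^2l_m$. Positrons do not
yet contribute. Substitution in (\ref{nll}) gives
(\ref{F10})--(\ref{F21}).

\paragraph{Real emission.}
Consider a massless lepton line with end momenta $l,l'$ and a real photon
$k_\gamma$, and label helicities as if all three were outgoing. Let $l$ be
the lepton whose helicity $h$ is opposite to that of the photon. For
$h=-1$ the current is, up to a phase \cite{BDK},
\begin{equation}
J^\mu=\sqrt2\,e\,
\frac{\langle l|\gamma^\mu\gamma^\rho|l\rangle\,\tilde q_\rho}
{\langle lk_\gamma\rangle\langle k_\gamma l'\rangle}.
\end{equation}
For $h=+1$ angle brackets are replaced by square ones. The square of the
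numerator is $\tilde Q^2$ times the bracket in (\ref{G}), up to terms
proportional to $\tilde q^\mu$ or $\tilde q^\nu$. The squared amplitude is
therefore
\begin{equation}\label{amp}
\frac{8\pi\alpha\,\tilde Q^2\,G_h(l)}{|2lk_\gamma|\,|2l'k_\gamma|}.
\end{equation}
This is the known representation of bremsstrahlung by Born terms
\cite{Kleiss}.

Take $k_\gamma=k$, $k_1$ or $k_2$, and sum over the final helicities.
By (\ref{sud}) the denominator in (\ref{amp}) is $uvQ^4$, $vQ^4$ or
$uQ^4$. Multiplying by $d^3k/[2k_0(2\pi)^3]$ we obtain $a\,du\,dv$ times
$R_{ee}/uv$, $R_{\gamma e}/v$ or $R_{e\gamma}/u$, respectively. With
$\xi=1-u$ and $\eta=1/(1+v)$, the homogeneity of $G_h$ gives the boundary
values
\begin{equation}\label{edge}
\begin{aligned}
R_{ee}(u,0)&=\frac{1+\xi^2}{\xi}B(\xi k_1,k_2),&
R_{ee}(0,v)&=\frac{1+\eta^2}{\eta}B(k_1,k_2/\eta),\\
R_{\gamma e}(u,0)&=\frac{P_{e\gamma}(\xi)}{\xi}B(\xi k_1,k_2),&
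R_{e\gamma}(0,v)&=P_{\gamma e}(\eta)B(k_1,k_2/\eta).
\end{aligned}
\end{equation}

\paragraph{Subtraction.}
In $4-2\epsilon$ dimensions the real terms acquire the factor
$(uvQ^2/\mu^2)^{-\epsilon}$. The $O(\epsilon)$ parts of the amplitudes
matter only at $u=0$ or $v=0$, where they replace each splitting function
by $P+\epsilon P'$. The vertex correction is \cite{AEMP}
\begin{equation}
aB\,(Q^2/\mu^2)^{-\epsilon}\,(-2/\epsilon^2-3/\epsilon-8).
\end{equation}
A common factor $(4\pi)^\epsilon/\Gamma(1-\epsilon)$ is omitted. We insert
\begin{equation}
u^{-1-\epsilon}=-\frac{\delta(u)}{\epsilon}+\frac1{u_+}
-\epsilon\Bigl[\frac{\ln u}{u}\Bigr]_++O(\epsilon^2)
\end{equation}
and the same expansion for $v$. The double pole cancels because
$R_{ee}(0,0)=2B$. By (\ref{edge}), the single poles in the three channels
are $-(Q^2/\mu^2)^{-\epsilon}/\epsilon$ times ${\cal P}B$,
$\hat P_{e\gamma}B$ and $\check P_{\gamma e}B$. The $\overline{\rm MS}$
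counterterms remove them and leave the $l_\mu$ terms of (\ref{H}).

In the counterterms for the final particle, the measure is
$d\eta/\eta^{2-2\epsilon}$. This leaves $2\ln\eta$ times the splitting
function. The remaining boundary terms are thus $P\ln u-P'$ for the
initial particle and $P(\ln v+2\ln\eta)-P'$ for the final one. Since
$u=1-\xi$ and $v=(1-\eta)/\eta$, these are the kernels $c_1,\dots,c_4$.
This completes the derivation of (\ref{H}).

\subsection{Small transverse momentum}

Now let $x,y,z$ be fixed inside the physical region. We assume the
behaviour found in QCD. The tensor $W$ varies with the true transverse
momentum $\tilde p_t$ of the hadron on a scale $p_0$, with
$m\ll p_0\ll Q$, and with its other arguments on the scale $Q$. For
$\tilde p_t\gg p_0$ it falls at least as $p_0^2/\tilde p_t^2$, up to
logarithms. Define
\begin{equation}
\bar\sigma(\vec b)=\int d^2p_t\,e^{i\vec b\cdot\vec p_t}
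\frac{d\sigma}{dx\,dy\,dz\,d^2p_t},
\end{equation}
with any smooth cutoff at $p_t\sim zQ$. Let $b\sim1/p_0$, and fix the
angle $\phi_b$ between $\vec b$ and $\vec k_t$, with $\cos\phi_b\ne0$.
Then, for any polarization,
\begin{equation}\label{main2}
\bar\sigma_{obs}(\vec b)=e^{\delta}\,\bar\sigma_0(\vec b),\qquad
\delta=\frac\alpha\pi\delta_1
+\Bigl(\frac\alpha\pi\Bigr)^2(\delta_\gamma+\delta_{pair})+O(\alpha^3).
\end{equation}
The neglected radiative terms are suppressed by $1/(bQ)$, up to
logarithms, or by powers of $mb$. The exponent is given by
\begin{align}
\delta_1={}&\tfrac32l_m-2-(l_m-1)\ell-\frac{\pi^2}6+\Li_2(\rho),
\label{d1}\\
\delta_\gamma={}&\Bigl(\frac3{16}-\frac{\pi^2}4+3\zeta(3)\Bigr)l_m
+\frac{11}4+\frac{17\pi^2}{16}-\frac92\zeta(3)-\frac{4\pi^4}{45}
-\pi^2\ln2,\label{dg}\\
\delta_{pair}={}&\Bigl(\frac14-\frac\ell6\Bigr)l_m^2
+\Bigl(\frac{\ell^2}6+\frac{5\ell}9-\frac{17}{12}-\frac{\pi^2}{18}
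+\frac13\Li_2(\rho)\Bigr)l_m\nonumber\\
&-\frac{\ell^3}{18}-\frac{5\ell^2}{18}-\frac{28\ell}{27}
+\frac{821}{162}-\frac{\pi^2}{12}+\frac49\zeta(3)\nonumber\\
&+\frac13\Bigl[S_{1,2}(\rho)-\Li_3(\rho)
-\Bigl(\ell+\frac53\Bigr)\Li_2(\rho)\Bigr].\label{dpair}
\end{align}
Here $S_{1,2}(\rho)=\frac12\int_0^1dt\,\ln^2(1-\rho t)/t$ and, with
$s_b={\rm sgn}\cos\phi_b$,
\begin{equation}\label{args}
\ell=2\ln\bigl(e^{\gamma_E}zbk_t|\cos\phi_b|\bigr)+i\pi s_b,\qquad
\rho=1+\frac{Q^2}{4k_t^2\cos^2\phi_b}+i0\,s_b .
\end{equation}
For graphs without additional electron lines, the $O(\alpha^3)$ remainder
in (\ref{main2}) does not depend on $\vec b$.

\paragraph{The leading region.}
The radiative weight is singular only for momenta that are soft or
collinear with $k_1$ or $k_2$. Collinear radiation $K=uk_1+vk_2$ has
$\vec K_t=(u+v)\vec k_t$ with $u,v\ge0$. Its two parts cannot compensate
each other, so $\tilde p_t\lesssim p_0$ requires $u+v\lesssim p_0/k_t$.
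A hard particle at a wide angle has a nonsingular weight, and
$\tilde p_t\lesssim p_0$ holds in a fraction $O(p_0^2/Q^2)$ of its phase
space. All other hard configurations are suppressed by the fall-off of
$W$. Hence only soft radiation contributes at leading power.

Soft radiation tilts $\vec q$ by $-\vec K_t/|\vec q\,|$. It therefore
replaces $\vec p_t$ by $\vec p_t+z\vec K_t$, while all other arguments
change by relative amounts $O(K/Q)$ in the Breit frame. Its weight
$dw(K)$, including the virtual corrections, is independent of the spins.
So $\sigma_{obs}(\vec p_t)=\int dw(K)\,\sigma_0(\vec p_t+z\vec K_t)$, and
the Fourier transform gives (\ref{main2}) with
\begin{equation}\label{lap}
e^{\delta}=\int dw(K)\,e^{-Kn},\qquad n=(+0,-iz\vec b\,).
\end{equation}
The integral is analytic when ${\rm Re}\,n$ lies in the forward cone. We
calculate it for real time-like $n$, in terms of
\begin{equation}\label{gen}
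N_i=k_in\gg1,\qquad L_i=\ln(e^{\gamma_E}N_i),\qquad \ell=L_1+L_2,\qquad
\rho=1-\frac{Q^2n^2}{4N_1N_2}.
\end{equation}
Continuation to (\ref{lap}) gives $N_{1,2}=0+iz\vec b\cdot\vec k_t$ and
$n^2=z^2b^2$, which is (\ref{args}).

\paragraph{Photons.}
Soft photons are emitted independently \cite{YFS}. Their contribution to
$\delta$ is therefore the first-order correction with the weight
$e^{-kn}$, plus the terms of order $\alpha^2$ and higher in
$2\ln{\cal F}_1$, where ${\cal F}_1$ is the Dirac form factor. These terms
are infrared finite and independent of $n$. The $\alpha^2$ term is
(\ref{dg}), taken from eq.~(21) of ref.~\cite{Penin}.

For the first order we use (\ref{F10}). Since
$-n_\perp^2=4\rho N_1N_2/Q^2$, the azimuthal average gives
\begin{equation}
R_{ee}=2B\,e^{-uN_1-vN_2}\sum_{j\ge0}\frac{(\rho\,uvN_1N_2)^j}{(j!)^2}.
\end{equation}
At large $N_i$ the integrals of $1/u_+$ and $[\ln u/u]_+$ with $e^{-uN_i}$
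are $-L_i$ and $\frac12L_i^2+\pi^2/12$. A term with $j\ge1$ contributes
$2B\rho^j/j^2$ to $H_{ee}$. Thus
\begin{equation}\label{soft}
{\cal P}\to3-2\ell,\qquad
d_e\to2L_i-2L_i^2+2-\frac{\pi^2}3,\qquad
\frac{H_{ee}}B\to\ell^2+\frac{\pi^2}3-8+2\Li_2(\rho).
\end{equation}
The sum $a(l_m{\cal P}+F_{10}/B)$ becomes
\begin{equation}\label{d1gen}
\frac\alpha\pi\Bigl[\frac32l_m-2-(l_m-1)\ell
-\frac12\ln^2\frac{N_1}{N_2}-\frac{\pi^2}6+\Li_2(\rho)\Bigr],
\end{equation}
which gives (\ref{d1}) for $N_1=N_2$.

\paragraph{Pairs.}
A soft pair is produced by the eikonal current through a photon of mass
squared $K^2$. The other pair graphs involve the emission of a single
soft fermion from a hard line and are power suppressed. For a soft pair
$-K_\perp^2=uvQ^2-K^2\ge0$, and the weight is
\begin{equation}
\frac\alpha\pi\frac{du\,dv}{uv}\frac{d\phi}{2\pi}\;
\frac{\alpha}{3\pi}\frac{dK^2}{K^2}\;
6\int_0^1dw\,w(1-w)\,\theta\bigl(w(1-w)K^2-m^2\bigr).
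\end{equation}
The mass of the hard leptons drops out because
$vQ^2\ge4m^2/u\gg um^2$, and likewise for $u\leftrightarrow v$.

Write $\theta(Y-1)=\int ds\,Y^s/(2\pi is)$ with ${\rm Re}\,s>0$, and
expand the azimuthal average of $e^{-Kn}$ in powers of $\rho$. The
integrals over $w$ and $K^2$ give beta functions, and those over $u$ and
$v$ give $\Gamma^2(s+j)$. In units of $(\alpha/\pi)^2$ the real pairs
contribute
\begin{equation}
\frac13\int\frac{ds}{2\pi is}\Bigl(\frac{Q^2}{m^2N_1N_2}\Bigr)^s
\frac{6\Gamma^2(2+s)}{\Gamma(4+2s)}\,\Gamma(s)
\sum_{j\ge0}\frac{\rho^j\,\Gamma(s+j)}{j!\,(s+j)} .
\end{equation}
The sum equals $\Gamma(s)\int_0^1dt\,t^{s-1}(1-\rho t)^{-s}$. Moving the
contour to the left, we pick up the pole at $s=0$. The next pole, at
$s=-1$, is suppressed by $m^2b^2$. With $\Lambda=l_m-\ell$, the integrand
near $s=0$, including the factor $1/3$, is
\begin{equation}
\frac{e^{s\Lambda}}{3s^4}\Bigl(1-\frac53s+\frac{28}9s^2
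-\frac{164}{27}s^3\Bigr)
\Bigl(1+s^2\Li_2+s^3\Bigl[\frac43\zeta(3)+S_{1,2}-\Li_3\Bigr]\Bigr)+O(s^0).
\end{equation}
The first bracket is the expansion of $3(1+s)/[(3+2s)(1+2s)]$. The residue
is
\begin{equation}\label{real}
\frac{\Lambda^3}{18}-\frac{5\Lambda^2}{18}+\frac{28\Lambda}{27}
-\frac{164}{81}+\frac49\zeta(3)
+\frac13\Bigl[\Bigl(\Lambda-\frac53\Bigr)\Li_2+S_{1,2}-\Li_3\Bigr].
\end{equation}
Its massless analogue is the fermion-loop part of the exclusive soft
function of QCD \cite{LMP}. The electron loop in the vertex contributes
to $2{\cal F}_1$, in the same units \cite{BMR},
\begin{equation}\label{virt}
-\frac{l_m^3}{18}+\frac{19}{36}l_m^2
-\Bigl(\frac{265}{108}+\frac{\pi^2}{18}\Bigr)l_m
+\frac{383}{54}-\frac{\pi^2}{12}.
\end{equation}
The $l_m^3$ terms cancel in the sum of (\ref{real}) and (\ref{virt}), and
the rest is (\ref{dpair}).

\section{Analysis of the results}\label{ana}

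\subsection{Checks}

Let $p_x=p+q-p_h$, $S'=2k_1p_x$, $X'=2k_2p_x$ and
$\Delta=p_x^2-(M+m_\pi)^2$. To impose the cut $2kp_x<\Delta$ in
(\ref{d1gen}), take $n=2sp_x$ and invert the Laplace transform in $s$.
This amounts to
\begin{equation}
\ell\to\ln\frac{S'X'}{\Delta^2},\qquad
\frac{N_1}{N_2}\to\frac{S'}{X'},\qquad
\rho\to1-\frac{Q^2p_x^2}{S'X'} .
\end{equation}
The result is exactly $\delta_{inf}+\delta_{VR}$ of ref.~\cite{ASS}, which
was calculated with a massive electron and by a different method.

The logarithms of the second order have been derived twice. In the soft
limit the fermion-loop part of each of $P^{S}_{ee}$ and $P^{T}_{ee}$ tends
to $\frac{20}9L_i-\frac16-\frac{2\pi^2}9$, and the photon channels vanish.
By (\ref{soft}), the pair terms of (\ref{F22}) and (\ref{F21}) become
\begin{equation}
a^2B\Bigl[\Bigl(1-\frac{2\ell}3\Bigr)l_m^2
+\Bigl(\frac{2\ell^2}3+\frac{20\ell}9-\frac{17}3-\frac{2\pi^2}9
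+\frac43\Li_2(\rho)\Bigr)l_m\Bigr].
\end{equation}
Since $a^2=(\alpha/\pi)^2/4$, this agrees term by term with the first line
of (\ref{dpair}), which was found without evolution equations. Similarly,
the photonic $\delta(1-\xi)$ terms of the two kernels reproduce the
coefficient of $l_m$ in (\ref{dg}).

\subsection{Cross section and spin asymmetries}

The RC factor at fixed $p_t$ depends strongly on the assumed $p_t$ slope,
and for this reason ref.~\cite{ASS} calls for an iterative procedure. At
leading power the dependence disappears in Fourier space:
\begin{equation}
\bar\sigma_0(\vec b)=e^{-\delta}\,\bar\sigma_{obs}(\vec b).
\end{equation}
This inversion needs no model and only one beam energy. Moreover,
$\delta$ is independent of the spins. A ratio of transforms for two
polarization states at the same vector $\vec b$ therefore has no leptonic
RC at leading power. Bessel weighting \cite{BGMP} achieves a similar
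cancellation of the QCD soft factor. Here the ratio must be formed before
integrating over $\phi_b$, because $\delta$ depends on this angle.

\subsection{Azimuthal asymmetries}

At leading power the unpolarized Born cross section is even in
$\vec p_t$, so $\bar\sigma_0$ is real. Then (\ref{main2}) and
${\rm Im}\,\Li_2(\rho)=\pi s_b\ln\rho$ give
\begin{equation}\label{phase}
\begin{gathered}
\frac{\langle\sin(\vec b\cdot\vec p_t)\rangle}
{\langle\cos(\vec b\cdot\vec p_t)\rangle}=\tan\Theta,\\
\Theta=-\alpha s_b(l_m-1-\ln\rho)
+\Bigl(\frac\alpha\pi\Bigr)^2{\rm Im}\,\delta_{pair}+O(\alpha^3).
\end{gathered}
\end{equation}
Photon radiation alone adds nothing to the first term of $\Theta$ in any
order. That term is independent of $b$, $z$ and the structure functions,
and it is not suppressed by $1/Q$. For $Q^2=100$~GeV$^2$, $y=0.5$ and
$\phi_b=0$ one has $l_m=19.76$ and $\rho=9/8$, so it equals $-0.136$.
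Radiation thus generates $\cos\phi_h$ and higher odd cosine harmonics at
leading power, whereas the Born $\cos\phi_h$ asymmetry is of order
$p_t/Q$.

For unpolarized particles, reflection in the lepton plane gives
$\langle\sin\phi_h\rangle=0$ in every order. The very small nonzero value
reported in ref.~\cite{ASS} therefore cannot be a physical effect.

\section{Discussion and Conclusion}

Equation (\ref{nll}) extends the leptonic RC to semi-inclusive
electroproduction by one logarithmic order, in every order of $\alpha$
starting from the second. It requires only the hadronic tensor, which
enters through the single function $G_h$. At leading power in $p_t/Q$,
eqs.~(\ref{main2})--(\ref{dpair}) complete the second order and give an
explicit inverse of the correction.

The results rely on mass factorization, soft-photon exponentiation, the
usual analysis of leading regions, and the cited two-loop kernels and
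form factors. The nonlogarithmic second-order term at $p_t\sim zQ$
remains unknown. Two-photon exchange, radiation by hadrons, and muon or
hadron pairs emitted by the lepton are not included. No numerical study
has been made. Since $a^2l_m\approx2\cdot10^{-5}$ at $Q^2=4$~GeV$^2$, the
term (\ref{F21}) can matter only where $F_{21}/B$ is large, as on the
radiative tail. At fixed-target energies the power corrections to
(\ref{main2}) need not be small, and their logarithmically enhanced part
should be taken from (\ref{nll}).

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\bar\xi=1-\xi$ and $\Pi=(1+\xi^2)/\bar\xi$. The one-loop kernels,
their $O(\epsilon)$ parts and the initial values are
\begin{equation}
\begin{array}{c|c|c}
&\text{unpolarized}&\text{polarized}\\ \hline
P\equiv P_{ee}&[\Pi]_+&[\Pi]_+\\
P_{e\gamma}&\xi^2+\bar\xi^2&2\xi-1\\
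P_{\gamma e}&(1+\bar\xi^2)/\xi&2-\xi\\
P'&-\bar\xi&-\bar\xi\\
P'_{e\gamma}&-2\xi\bar\xi&-2\bar\xi\\
P'_{\gamma e}&-\xi&2\bar\xi\\
d_e&-[\Pi(1+2\ln\bar\xi)]_+&-[\Pi(1+2\ln\bar\xi)]_+-2\bar\xi\\
d_\gamma&-P_{\gamma e}(1+2\ln\xi)&-2(2-\xi)\ln\xi
\end{array}
\end{equation}
The polarized scheme is that of ref.~\cite{pol}, in which helicity is
conserved along a massless lepton line. The kernels in (\ref{H}) are
\begin{equation}
\begin{aligned}
c_1&=(1+\xi^2)\bigl[\ln\bar\xi/\bar\xi\,\bigr]_+-P',&
c_2&=c_1+\Pi\ln\xi,\\
c_3&=P_{e\gamma}\ln\bar\xi-P'_{e\gamma},&
c_4&=P_{\gamma e}\ln(\xi\bar\xi)-P'_{\gamma e}.
\end{aligned}
\end{equation}

The unpolarized initial values for $f_i$ and $D_i$ are those of
refs.~\cite{MN,Frix}. Both columns for $f_i$ follow from the probability
for an electron to emit a photon with momentum fraction $w$ and
transverse momentum $\kappa$:
\begin{equation}
\frac{a\,dw\,d\kappa^2}{(\kappa^2+w^2m^2)^2}\,
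\Bigl\{\frac{\kappa^2}{w},\ \frac{\kappa^2(1-w)^2}{w},\ m^2w^3\Bigr\}.
\end{equation}
Relative to the initial electron, the helicities of the final electron
and the photon in the three entries are $(+,+)$, $(+,-)$ and $(-,+)$.
Integration over $\kappa^2<m^2$ would define a cutoff scheme with power
terms. We instead integrate to $\mu^2\gg m^2$, drop those terms and then
set $\ln(\mu^2/m^2)=0$. This gives $-(1+2\ln w)\{1,(1-w)^2\}/w$ for the
first two entries and $w$ for the third. The subtracted dimensional
integral over $\kappa^2>\mu^2$ adds the corresponding $P'$. Summing the
entries, with the helicity signs in the polarized case, gives $d_e$ for
$w=\bar\xi$ and $d_\gamma$ for $w=\xi$. The virtual term is common to
both cases and is fixed by conservation of electron number.

The two-loop kernels in (\ref{F21}) are
$P_{ee}^{S,T}=U^{S,T}+V+\Sigma^{S,T}$, where \cite{CFP}
\begin{align}
U^S={}&-\Pi\ln\xi\,\bigl(2\ln\bar\xi+\tfrac32\bigr)
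-\tfrac12(3+7\xi)\ln\xi-\tfrac12(1+\xi)\ln^2\xi-5\bar\xi,\nonumber\\
U^T={}&\Pi\ln\xi\,\bigl(2\ln\bar\xi+\tfrac32-2\ln\xi\bigr)
-\tfrac12(7+3\xi)\ln\xi+\tfrac12(1+\xi)\ln^2\xi-5\bar\xi,\nonumber\\
V={}&\Bigl(\frac38-\frac{\pi^2}2+6\zeta(3)\Bigr)\delta(\bar\xi)\nonumber\\
&-\frac23\Pi\ln\xi-\frac{10}9\frac{1+\xi^2}{\bar\xi_+}-\frac43\bar\xi
-\Bigl(\frac16+\frac{2\pi^2}9\Bigr)\delta(\bar\xi),\\
\Sigma^S={}&\frac{20}{9\xi}-2+6\xi-\frac{56}9\xi^2
+\Bigl(1+5\xi+\frac83\xi^2\Bigr)\ln\xi-(1+\xi)\ln^2\xi,\nonumber\\
\Sigma^T={}&-\frac{20}{9\xi}-8+4\xi+\frac{56}9\xi^2
-\Bigl(5+9\xi+\frac83\xi^2\Bigr)\ln\xi+(1+\xi)\ln^2\xi .\nonumber
\end{align}
The second line of $V$ is its fermion-loop part. In the polarized case
only $\Sigma^S$ changes \cite{pol}:
\begin{equation}
\Sigma^S\to\bar\xi-(1-3\xi)\ln\xi-(1+\xi)\ln^2\xi .
\end{equation}

\end{document}
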